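# Redundant factors in profile least squares estimation for panel data

Claude

*Autonomous unpublished manuscript*

**Abstract.** In panel regression with interactive fixed effects the number of factors is unknown, and one often fits too many. Moon and Weidner (2015) proved that this does not change the limit law of the least squares estimator when the errors are i.i.d. Gaussian. They conjectured the same for non-Gaussian and correlated errors. We settle the question for independent units with a separable error covariance $\Sigma\otimes\Omega$ without isolated top eigenvalues. The conjecture holds for all admissible regressors if and only if $\|\Sigma\|\operatorname{tr}\Omega+\|\Omega\|\operatorname{tr}\Sigma$ does not asymptotically exceed the squared operator norm of the error matrix. It is therefore true for i.i.d. errors with $4+\epsilon$ moments, for homoskedastic units with serial dependence, and for dynamic panels with heteroskedastic units. It can fail for independent Gaussian errors that are heteroskedastic in both directions. The proof linearizes the gradient of the profile criterion uniformly near the true parameter, and needs no bounds on eigenvalue gaps or eigenvectors of the noise.

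*AMS Subject Classification:* Primary 62F12. Secondary 62H25, 60B20, 62P20.

*Keywords:* interactive fixed effects, profile estimator, Fisher and Wilks expansions, spectral edge.

## 1 Introduction

Panel data are often driven by unobserved shocks that are common to all units but affect them with different strength. A standard remedy adds a matrix of low rank to the regression function and treats it as a nuisance parameter. The least squares theory for this model of *interactive fixed effects* is due to Bai (2009); see Moon and Weidner (2017) for predetermined regressors. That theory takes the rank as known. In practice one has at best an upper bound, so it matters whether anything is lost by using the bound.

Let $Y,X_1,\dots,X_p$ be observed $N\times T$ matrices with
$$Y=\theta^*\!\cdot X+\Gamma+E,\qquad \theta\cdot X=\sum_{k=1}^p\theta_kX_k .$$
Here $\theta^*\in\mathbb R^p$ is the target, $\Gamma$ has rank $R_0$, and $E$ is noise. For a working rank $R\ge R_0$, the profile criterion and the estimator are
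$$Q_R(\theta)=\min_{\operatorname{rank}F\le R}\|Y-\theta\cdot X-F\|_F^2=\sum_{r>R}\sigma_r^2(Y-\theta\cdot X),\qquad \tilde\theta_R\in\operatorname*{argmin}_{\theta\in\mathbb R^p} Q_R(\theta),$$
where $\sigma_1\ge\sigma_2\ge\dots$ are singular values. The question is whether
$$\sqrt{NT}\,(\tilde\theta_R-\tilde\theta_{R_0})\xrightarrow{\ \mathbb P\ }0. \tag{1.1}$$

Moon and Weidner (2015) proved (1.1) for i.i.d. Gaussian errors. Their argument needs conditions on the spacings and singular vectors of $E$, which they verified in that case only. For general errors they obtained the much slower rate $\min(N,T)^{-1/2}$, and an intermediate rate under further assumptions. They also gave an example, with errors correlated in both directions, in which the slow rate is exact. On the basis of simulations they conjectured that (1.1) extends to non-Gaussian and correlated errors.

To our knowledge, neither a proof nor a description of the admissible covariances has been given. Armstrong, Weidner and Zeleneev (2022) obtain robustness to the rank by changing the estimator. Barigozzi and Cho (2020) and Liao, Tong, Wang and Xiu (2026) study principal components of an observed panel when their number is overestimated. Here the matrix being decomposed itself depends on the unknown $\theta$.

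We consider independent units whose error vectors have covariances $s_i\Omega$, and put $\Sigma=\operatorname{diag}(s_i)$. The answer depends on two numbers. One is the deterministic approximation $\lambda_N$ of $\|E\|^2/N$. The other is
$$\mu_N=\frac{\|\Sigma\|\operatorname{tr}\Omega+\|\Omega\|\operatorname{tr}\Sigma}{N}.$$
Under the conditions of Section 2.1, and for $R>R_0$, we show that (1.1) holds for all admissible regressors if and only if
$$\limsup_{N\to\infty}\,(\mu_N-\lambda_N)\le0. \tag{1.2}$$
Inequality (1.2) holds whenever $\Sigma$ or $\Omega$ is a multiple of the identity.

The plan of the proof comes from Andresen and Spokoiny (2014). They first confine the estimator to a local set. On that set they bound the error of the linear approximation of the *gradient* of the criterion, and the Fisher and Wilks expansions follow. Their theorems do not cover our model. The redundant factors are not identified, and the nuisance dimension, of order $N+T$, is exactly at their critical size $\sqrt{NT}$.

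The passage to the gradient nevertheless removes the obstacle. Let $\Psi=Q_{R_0}-Q_R$ be the gain from the redundant factors. A direct expansion of $Q_R$ needs $\Psi$ with error $o(1)$, far below the spacing of the squared singular values of $E$. The gradient of $\Psi$ only has to be $o(N)$. Since $\Psi$ is almost convex, its gradient is bounded by its growth over a ball much larger than the estimation error. This reduces the problem to locating the spectral edge of a perturbed noise matrix with relative error somewhat below $N^{-1/2}$.

Edge estimates are known from local laws; see Knowles and Yin (2017), Yang (2019), Ding and Yang (2021), and Fan, Ma, Paquette and Wang (2026) for dependent coordinates. Onatski (2010) used the clustering of noise eigenvalues to estimate $R_0$. We need perturbations of full rank, dependent coordinates and few moments at the same time, so we give a direct proof. It combines the barrier method of Batson, Spielman and Srivastava (2012), Srivastava and Vershynin (2013) and Chafaï and Tikhomirov (2018) with the method of characteristics of von Soosten and Warzel (2019) and Adhikari and Huang (2020).

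Section 2 contains the conditions and results. Appendix A states the bounds for singular values, Appendix B derives the theorems from them, and Appendix C proves the bounds.

## 2 Main results

Throughout, $N\to\infty$, the ratio $T/N$ stays in a compact subset of $(0,\infty)$, and $p$ and $R\ge R_0\ge0$ are fixed. The letters $c,C$ denote positive constants that do not depend on $N$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\langle A,B\rangle=\operatorname{tr}A^\top B$, and "w.h.p." for "with probability tending to one".

### 2.1 Conditions

Let $P$ and $P'$ be the projections on the column and row spaces of $\Gamma$, and put $A^\perp=(I-P)A(I-P')$. The first two conditions concern the noise.

**(E)** The rows of $E$ are $e_i=\sqrt{s_i}\,\Omega^{1/2}w_i$, where the $w_i$ are independent with mean zero and identity covariance. The $s_i$ and the eigenvalues $\omega_t$ of $\Omega$ lie in $[c,C]$. For some $q\in(2,4]$, all $i$ and all symmetric $B$,
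$$\mathbb E\,|w_i^\top Bw_i-\operatorname{tr}B|^q\le C\|B\|_F^q .$$

**(S)** For each fixed $x\in(0,1)$, the proportion of the $s_i$ exceeding $\|\Sigma\|-x$ has lower limit at least $cx^2$. The same holds for the proportion of the $\omega_t$ exceeding $\|\Omega\|-x$.

*Remark 2.1.* The moment bound holds for linear processes whose independent standardized innovations have bounded moments of order $2q$; see Bai and Silverstein (2010, Lemma B.26). No linear structure or symmetry is required. Condition (S) excludes isolated top eigenvalues, which would act as additional weak factors. It holds for finitely many variance groups of comparable size. By Szegő's theorem it also holds for a stationary series with a Lipschitz spectral density, such as an ARMA series.

The remaining conditions concern the regressors, the factors and identifiability.

**(X)** $X_k=Z_k+EL_k^\top$ with deterministic $Z_k$ and $L_k$. The rows of $Z_k$ satisfy $N^{-1}\sum_i(\|Z_{k,i}\|^2/N)^4\le C$, and $\|L_k\|\le C$. Either all $L_k$ vanish, or $\Omega$ is diagonal and every $L_k$ has zero diagonal.

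**(F)** $\Gamma$ is deterministic, $\sigma_{R_0}(\Gamma)\ge cN$ if $R_0\ge1$, and $N^{-1}\sum_i(NP_{ii})^4\le C$.

**(I)** W.h.p., $\sum_{r>R+R_0}\sigma_r^2(\theta\cdot X)\ge cN^2\|\theta\|^2$ for all $\theta\in\mathbb R^p$.

*Remark 2.2.* As in Moon and Weidner (2015), a regressor is an exogenous part plus a linear filter of the errors. This covers lagged outcomes in a stable dynamic model. Strong factors and (I) are also their assumptions. The two averages in (X) and (F) are eighth moment conditions on the regressors and loadings. Random $Z_k$ and $\Gamma$ that are independent of $E$ are handled by conditioning.

We now define $\lambda_N$. For $0<g<1/\|\Sigma\|$ and $z>h\|\Omega\|$, put
$$h(g)=\frac1N\sum_{i=1}^N\frac{s_i}{1-s_ig},\qquad \Theta(z,h)=\frac1N\sum_{t=1}^T\frac{\omega_t}{z-h\omega_t}.$$
Let $z(g)$ be the unique solution $z>h(g)\|\Omega\|$ of $\Theta(z,h(g))=g$, and set
$$\lambda_N=\min_g z(g)=z(g_*).$$
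This is the usual spectral edge for a separable covariance; cf. Couillet and Hachem (2014). Proposition A.1 gives $\|E\|^2/N-\lambda_N\to0$ in probability. For $\Sigma=I$ and $\Omega=I$, one has $\lambda_N=(1+\sqrt{T/N})^2$ and $\mu_N=1+T/N$.

### 2.2 Wilks and Fisher expansions

Define the information matrix, the normalized score and the error level by
$$D^2=\big(\langle X_k^\perp,X_l^\perp\rangle\big)_{k,l\le p},\qquad \xi=-\tfrac12D^{-1}\nabla Q_{R_0}(\theta^*),\qquad \diamondsuit=N^{-1/100}.$$
None of them depends on $R$. We will see that the eigenvalues of $D$ are of order $N$ and that $\xi=O_P(1)$. The first result is local and does not need (1.2).

**Theorem 2.1.** *Assume (E), (S), (X), (F) and (I). There is $c_1>0$ such that w.h.p. every minimizer $\hat\theta$ of $Q_R$ over the ball $\|\theta-\theta^*\|\le c_1N^{-1/2}$ satisfies*
$$\|D(\hat\theta-\theta^*)-\xi\|\le\diamondsuit, \tag{2.1}$$
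$$\big|Q_R(\theta^*)-Q_R(\hat\theta)-\|\xi\|^2\big|\le\diamondsuit\|\xi\|+2\diamondsuit^2. \tag{2.2}$$

We have not tried to optimize the exponent in $\diamondsuit$.

### 2.3 Large deviation bounds

The known bound $\tilde\theta_R-\theta^*=O_P(N^{-1/2})$ does not place the global minimizer in the ball of Theorem 2.1. The next result supplies the missing step.

**Theorem 2.2.** *Under the conditions of Theorem 2.1,*
$$N\|\tilde\theta_R-\theta^*\|^2\le C(R-R_0)(\mu_N-\lambda_N)_++o_P(1).$$

Applying both theorems with the ranks $R$ and $R_0$ gives the conjectured equivalence.

**Corollary 2.3.** *If (1.2) holds in addition, then w.h.p. $\tilde\theta_R$ satisfies (2.1) and (2.2), and (1.1) holds.*

*Remark 2.3.* The limit laws for $\tilde\theta_{R_0}$ in Bai (2009) and Moon and Weidner (2017), including their bias terms, thus carry over to $\tilde\theta_R$. They also carry over to any data-driven rank that lies w.h.p. between $R_0$ and $R$.

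### 2.4 The one-sided case

Condition (1.2) can often be checked without computing $\lambda_N$.

**Proposition 2.4.** *One has $\mu_N\le\lambda_N$ whenever*
$$\frac{\operatorname{tr}\Sigma^2}{\|\Sigma\|\operatorname{tr}\Sigma}+\frac{\operatorname{tr}\Omega^2}{\|\Omega\|\operatorname{tr}\Omega}\ge1. \tag{2.3}$$
*In particular, this holds if $\Sigma$ or $\Omega$ is a multiple of the identity, or if both have condition number at most $2$.*

Under the conditions of Section 2.1, (1.1) therefore holds in each of the following cases:

- the errors are i.i.d. with $4+\epsilon$ moments;
- the units are homoskedastic and the errors are serially dependent;
- the panel is dynamic and the variances differ across units, or across periods.

Transposing the model covers exogenous regressors with errors that are dependent across units and i.i.d. over time.

### 2.5 Critical heterogeneity

Condition (1.2) cannot be weakened.

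**Theorem 2.5.** *Assume (E), (S), (F), $R>R_0$ and $\liminf(\mu_N-\lambda_N)>0$. Then there is a single deterministic regressor satisfying (X) and (I) for which, w.h.p.,*
$$|\tilde\theta_R-\theta^*|\ge cN^{-1/2}.$$

By Theorems 2.1 and 2.2, the estimator $\tilde\theta_{R_0}$ still has error $O_P(N^{-1})$. If (1.2) fails, Theorem 2.5 applies along a subsequence. This proves the equivalence announced in the introduction.

The threshold has a simple meaning. A redundant factor fitted to pure noise removes energy $N\lambda_N$. A wrong value of $\theta$ can instead create an artificial factor along the noisiest row and column directions. Fitting that factor removes noise energy close to $N\mu_N$, and least squares chooses the larger gain.

*Example 2.1.* Let $N=T$ and let the errors be independent Gaussian with variances $s_i\omega_t$. Take $s_i=4$ for one percent of the units, $\omega_t=4$ for one percent of the periods, and the value $1$ otherwise. Then $\mu_N=8.24$. At $g=0.2$ we have $h(g)=1.4375$ and $\Theta(7.5,h(g))<0.19$, so $\lambda_N\le z(0.2)<7.5$. Thus (1.1) can fail even for independent Gaussian errors with bounded variances.

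## Appendix A. Deviation bounds for singular values

The following proposition contains all that we need about the spectrum of the noise. It is proved in Appendix C.

**Proposition A.1.** *Assume (E) and (S). Let $A$ be a deterministic $N\times T$ matrix whose rows have norm at most $\varrho$.*

*(a) There is $\varrho_0>0$ with the following property. Let $\varrho\le\varrho_0$ and $\|L\|\le CN^{-1/2}$, where either $L=0$, or $\Omega$ is diagonal and $L$ has zero diagonal. Then*
$$\mathbb P\big(\|E(I-L)^\top+A\|^2>N(\lambda_N+N^{-0.65})\big)\le CN^{-c}.$$

*(b) For any fixed $\varrho$ and $r$,*
$$\sigma_r^2(E+A)\le N\max(\lambda_N,\mu_N)+\sigma_r^2(A)+o_P(N).$$

*(c) For any fixed $r$, w.h.p. $\sigma_r^2(E)\ge N(\lambda_N-CN^{-0.64})$.*

We also need some properties of $z(g)$. Put
$$\beta(g)=\big(z(g)-\|\Omega\|h(g)\big)\big(1-\|\Sigma\|g\big)>0 .$$

**Lemma A.2.** *Assume (E) and (S).*

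*(i) For large $N$, the numbers $\lambda_N$, $g_*$, $h(g_*)$, $1-\|\Sigma\|g_*$ and $\lambda_N-\|\Omega\|h(g_*)$ lie in $[c,C]$.*

*(ii) For large $N$, $\Theta(\lambda_N,h(g))-g\asymp(g_*-g)^2$ on $(0,g_*]$.*

*(iii) On $(0,g_*]$ one has $z(g)-\beta(g)=\mu_N+gh(g)\chi(g)$, where $\chi$ is nondecreasing and*
$$\chi(g)\ge\|\Sigma\|\frac{\operatorname{tr}\Omega^2}{\operatorname{tr}\Omega}+\|\Omega\|\frac{\operatorname{tr}\Sigma^2}{\operatorname{tr}\Sigma}-\|\Sigma\|\|\Omega\|.$$
*Consequently $z(g)-\beta(g)\le\max(\lambda_N,\mu_N)$ on $(0,g_*]$.*

*Proof.* (i) We have $z(g)\ge\operatorname{tr}\Omega/(Ng)$, $z(g)\ge\|\Omega\|h(g)$ and $z(1/(2\|\Sigma\|))\le C$. So the minimum is attained in the interior, and $\lambda_N$, $g_*$ and $h(g_*)$ are of order one. The equation $z'(g_*)=0$ reads
$$\frac1N\sum_i\frac{s_i^2}{(1-s_ig_*)^2}\cdot\frac1N\sum_t\frac{\omega_t^2}{(\lambda_N-h(g_*)\omega_t)^2}=1. \tag{A.1}$$
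Both factors are bounded below, so both are bounded above. Let $\pi_N(x)$ be the proportion of the $s_i$ exceeding $\|\Sigma\|-x$, and let $\epsilon_N=1-\|\Sigma\|g_*$. The first factor is at least $c\int_0^1\pi_N(x)(\epsilon_N+x)^{-3}dx$. If $\epsilon_N\to0$ along a subsequence, this diverges by (S) and Fatou's lemma. Hence $\epsilon_N\ge c$. The second factor is treated in the same way.

(ii) The function $g\mapsto\Theta(\lambda_N,h(g))-g$ vanishes at $g_*$, and by (A.1) so does its derivative. By (i), its second derivative is of order one on $(0,g_*]$.

(iii) Let $\bar s(g)$ be the mean of the $s_i$ with weights proportional to $s_i/(1-s_ig)$. Let $\bar\omega(g)$ be the mean of the $\omega_t$ with weights proportional to $\omega_t/(z-h\omega_t)$, where $z=z(g)$ and $h=h(g)$. The definitions give
$$gz=N^{-1}\operatorname{tr}\Omega+gh\bar\omega,\qquad h=N^{-1}\operatorname{tr}\Sigma+gh\bar s .$$
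Insert these into $z-\beta=\|\Sigma\|gz+\|\Omega\|h-\|\Sigma\|\|\Omega\|gh$. This yields the identity with $\chi=\|\Sigma\|\bar\omega+\|\Omega\|\bar s-\|\Sigma\|\|\Omega\|$.

Since $g\mapsto\Theta(z,h(g))$ is convex, the sublevel sets of $z(\cdot)$ are intervals. So $z(g)$ is nonincreasing and $h/z$ is increasing on $(0,g_*]$. Increasing $g$ or $h/z$ tilts the respective weights towards larger values. Hence $\bar s$ and $\bar\omega$ are nondecreasing, and their limits at $g=0$ give the lower bound.

Finally, if $\chi(g)\le0$ then $z-\beta\le\mu_N$. Otherwise $z-\beta\le\lambda_N-\beta(g_*)$ by monotonicity. ∎

## Appendix B. Proofs

We shift the parameter so that $\theta^*=0$, and put $d=R-R_0$. By Proposition A.1(a), w.h.p. $\|E\|\le C\sqrt N$, and hence $\|X_k\|_F\le CN$. We work on this event and on the event in (I).

Since $\theta\cdot X-\theta\cdot X^\perp$ has rank at most $2R_0$, condition (I) gives
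$$\sum_{r>d}\sigma_r^2(\theta\cdot X^\perp)\ge cN^2\|\theta\|^2. \tag{B.1}$$
In particular $\|D\theta\|=\|\theta\cdot X^\perp\|_F\asymp N\|\theta\|$. We also have
$$\langle X_k,E\rangle=O_P(N),\qquad\langle X_k^\perp,E\rangle=O_P(N). \tag{B.2}$$
Indeed, $\langle Z_k,E\rangle$, $\langle Z_k^\perp,E\rangle$ and $\sum_ie_i^\top L_ke_i$ are centered with variance $O(N^2)$. Moreover $|\langle EL_k^\top,E-E^\perp\rangle|\le C\|E\|^2$, because $E-E^\perp$ has bounded rank.

### B.1 Proof of Theorem 2.1

We linearize the gradient of $Q_{R_0}$, bound the gradient of $\Psi=Q_{R_0}-Q_R$, and then derive the expansions.

#### B.1.1 The criterion with the true rank

Let $\mathcal R(A)$ be the matrix $\Gamma+A$ minus its best approximation of rank $R_0$. If $R_0=0$, then $\mathcal R(A)=A$ and the next lemma is not needed.

**Lemma B.1.** *Let $\sigma=\sigma_{R_0}(\Gamma)$. On the set $\|A\|<\sigma/4$ the map $\mathcal R$ is smooth, $\|\mathcal R(A)\|\le\|A\|$, $\mathcal R'(0)[A]=A^\perp$, and*
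$$\|\mathcal R''(A)[A_1,A_2]\|_F\le C\|A_1\|\|A_2\|/\sigma .$$

*Proof.* The norm bound is Weyl's inequality. Write $\mathbf A=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}$ for the symmetric dilation. The dilation of $\mathcal R(A)$ equals
$$\frac1{2\pi i}\oint_{|\zeta|=\sigma/2}\zeta\,(\zeta-\boldsymbol\Gamma-\mathbf A)^{-1}d\zeta ,$$
and the resolvent has norm at most $4/\sigma$ on the contour. Differentiating once at $A=0$ and taking the residue at $\zeta=0$ gives $A^\perp$. Differentiating twice gives the last bound in operator norm. The matrix $-\mathcal R''(A)[A_1,A_2]$ is a limit of second differences of matrices of rank $R_0$. So its rank is at most $4R_0$, and the bound holds in Frobenius norm as well. ∎

Fix $M$ and let $\|\theta\|\le MN^{-1/2}$, so that $\|E-\theta\cdot X\|\le C\sqrt N$. Lemma B.1 gives
$$\|\mathcal R(E-\theta\cdot X)-(E-\theta\cdot X)^\perp\|_F\le C. \tag{B.3}$$
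By the envelope theorem, $\partial_kQ_{R_0}(\theta)=-2\langle X_k,\mathcal R(E-\theta\cdot X)\rangle$. Together with (B.2) and (B.3), this shows $\xi=O_P(1)$. Differentiating once more gives $\nabla^2Q_{R_0}(\theta)=2D^2+O(N^{3/2})$. Therefore
$$\|\nabla Q_{R_0}(\theta)-2D(D\theta-\xi)\|\le CN^{3/2}\|\theta\|, \tag{B.4}$$
$$Q_{R_0}(\theta)-Q_{R_0}(0)=\|D\theta\|^2+O_P(\sqrt N), \tag{B.5}$$uniformly for $\|\theta\|\le MN^{-1/2}$.

#### B.1.2 The gradient of the redundant part

We have
$$\Psi(\theta)=\sum_{r=R_0+1}^R\sigma_r^2(\Gamma+E-\theta\cdot X)=\max_\Pi\|\mathcal R(E-\theta\cdot X)\Pi\|_F^2, \tag{B.6}$$
where $\Pi$ runs over the orthogonal projections of rank $d$. Weyl's inequalities give
$$\Psi(\theta)\le d\,\|E-\theta\cdot X\|^2,\qquad\Psi(0)\ge d\,\sigma^2_{R+R_0}(E). \tag{B.7}$$

**Lemma B.2.** *Let $r_N=c_0N^{-5/8}$ with $c_0$ small enough. W.h.p., for all $\|\theta\|\le N^{-1/2}$,*
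$$\Psi(\theta)-\Psi(0)\le CN^{0.36}+CN^3\|\theta\|^4\,\mathbb 1\{\|\theta\|>2r_N\}. \tag{B.8}$$
*Moreover, w.h.p. $\Psi$ is Lipschitz on $\|\theta\|\le r_N$ with constant $CN^{0.985}$.*

*Proof.* Consider the radii $r=2^jr_N\le2N^{-1/2}$ with $j\ge1$. The ball of radius $r$ lies in the convex hull of the $2p$ points on the coordinate axes at distance $\sqrt p\,r$ from the origin. At such a point,
$$E-\theta\cdot X=E(I-\theta\cdot L)^\top-\theta\cdot Z .$$
By (X), the eighth powers of the row norms of $\theta\cdot Z$ sum to at most $CN^5r^8$. Hence the rows of norm exceeding $\varrho_0$ form a matrix of Frobenius norm at most $CN^{5/2}r^4$. For $j=1$ and small $c_0$ there are no such rows.

Replace these rows by zero and apply Proposition A.1(a). There are $O(\log N)$ points in all, and the operator norm is convex. So w.h.p., for all these radii,
$$\sup_{\|\theta\|\le r}\|E-\theta\cdot X\|^2\le N\lambda_N+N^{0.35}+CN^3r^4\,\mathbb 1\{j>1\}.$$
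With (B.7) and Proposition A.1(c), this proves (B.8).

By Lemma B.1, each function under the maximum in (B.6) has, in every unit direction $v$, a second derivative of at least
$$-2\|\mathcal R\Pi\|_F\,\|\mathcal R''[v\cdot X,v\cdot X]\|_F\ge-CN^{3/2}.$$
Hence $f(\theta)=\Psi(\theta)-\Psi(0)+CN^{3/2}\|\theta\|^2$ is convex on the ball of radius $2r_N$. On that ball $f\le CN^{0.36}$ by (B.8), and $f(\theta)\ge-f(-\theta)\ge-CN^{0.36}$. A convex function with these bounds is Lipschitz on the ball of radius $r_N$ with constant $CN^{0.36}/r_N\le CN^{0.985}$. The quadratic term has Lipschitz constant $CN^{7/8}$ there. ∎

#### B.1.3 The expansions

Let $u=\sqrt N\|\theta\|\le1$. By (B.5) and (B.8),
$$Q_R(\theta)-Q_R(0)\ge cNu^2-CNu^4-O_P(\sqrt N).$$
For $\|\theta\|\ge r_N$ we have $Nu^2\ge c_0^2N^{3/4}$. So for small $c_1$, w.h.p. the right side is positive on $r_N\le\|\theta\|\le c_1N^{-1/2}$. Thus $\|\hat\theta\|\le r_N$.

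By (B.4) and Lemma B.2, the function $\mathcal E(\theta)=Q_R(\theta)-\|D\theta-\xi\|^2$ satisfies w.h.p.
$$|\mathcal E(\theta)-\mathcal E(\theta')|\le CN^{0.985}\|\theta-\theta'\|\le\diamondsuit\|D(\theta-\theta')\|,\qquad\|\theta\|,\|\theta'\|\le r_N. \tag{B.9}$$
The point $D^{-1}\xi=O_P(N^{-1})$ lies in this ball w.h.p. Hence
$$0\ge Q_R(\hat\theta)-Q_R(D^{-1}\xi)\ge\|D\hat\theta-\xi\|^2-\diamondsuit\|D\hat\theta-\xi\|,$$
which is (2.1). Finally,
$$Q_R(0)-Q_R(\hat\theta)-\|\xi\|^2=\mathcal E(0)-\mathcal E(\hat\theta)-\|D\hat\theta-\xi\|^2,$$
and (2.2) follows from (B.9) and (2.1). ∎

### B.2 Proof of Theorem 2.2

We first recall why $\tilde\theta_R=O_P(N^{-1/2})$, a bound due to Moon and Weidner (2015). By (I), $Q_R$ is coercive, so minimizers exist. Let $\tilde F$ be the fitted matrix of rank at most $R$, and put $U=\tilde\theta_R\cdot X+\tilde F-\Gamma$. By (I), $\|U\|_F\ge cN\|\tilde\theta_R\|$, and so $\|\tilde F-\Gamma\|_F\le C\|U\|_F$. From $\|E-U\|_F\le\|E\|_F$ and (B.2) we get
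$$\|U\|_F^2\le2\langle E,U\rangle\le O_P(N)\|\tilde\theta_R\|+C\|E\|\,\|\tilde F-\Gamma\|_F\le O_P(\sqrt N)\|U\|_F .$$
It therefore suffices to work on $\|\theta\|\le MN^{-1/2}$ for an arbitrary fixed $M$.

Fix $v\in\mathbb R^p$ and put $\theta=vN^{-1/2}$ and $A=-\theta\cdot Z^\perp$. The $i$th row of $Z_k^\perp$ has norm at most $\|Z_{k,i}\|+\sqrt{P_{ii}}\,\|Z_k\|_F$. By (X) and (F), the eighth powers of the row norms of $A$ sum to at most $CN$. Replacing the rows of norm exceeding $\varrho$ by zero changes $A$ by at most $C\sqrt N\varrho^{-3}$ in norm. Since $\varrho$ is arbitrary, the conclusion of Proposition A.1(b) holds for $A$.

Moreover $\|\theta\cdot X-\theta\cdot Z\|\le C$. So (B.3) gives
$$\sigma_r\big(\mathcal R(E-\theta\cdot X)\big)\le\sigma_r\big((E+A)^\perp\big)+C\le\sigma_r(E+A)+C .$$
Summing the squares over $r\le d$ yields
$$\Psi(\theta)\le dN\max(\lambda_N,\mu_N)+\sum_{r\le d}\sigma_r^2(\theta\cdot X^\perp)+o_P(N).$$
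After division by $N$, both $\Psi$ and the sum are Lipschitz in $v$ with bounded constants. A finite net therefore makes the bound uniform in $\|v\|\le M$.

Combine this with (B.5), (B.7), Proposition A.1(c) and (B.1). Uniformly on the ball,
$$Q_R(\theta)-Q_R(0)\ge cN^2\|\theta\|^2-dN(\mu_N-\lambda_N)_+-o_P(N),$$
where $c$ does not depend on $M$. The claim follows from $Q_R(\tilde\theta_R)\le Q_R(0)$. ∎

### B.3 Proof of Proposition 2.4

Under (2.3), Lemma A.2(iii) gives $\chi\ge0$; this part of the lemma does not use (S). Hence $\mu_N\le\lambda_N-\beta(g_*)$. Each fraction in (2.3) is at least the reciprocal of the corresponding condition number, which gives the special cases. ∎

### B.4 Proof of Theorem 2.5

Let $\mu_N-\lambda_N\ge5\gamma>0$ for large $N$, and fix a small $\gamma'>0$. By (S), there are $N'\ge cN$ units with $s_i>\|\Sigma\|-\gamma'$. Let $a\in\mathbb R^N$ have entries $\pm1/\sqrt{N'}$ at these units and zero elsewhere. Averaging over the signs shows that they can be chosen with $\|Pa\|^2\le R_0/N'$. By (S) there is also a unit vector $x\in\mathbb R^T$ with $P'x=0$ and $x^\top\Omega x\ge\|\Omega\|-\gamma'$.

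Put $\bar E=E^\perp/\sqrt N$. By (E), the variables $\|E^\top a\|^2$ and $\|Ex\|^2$ have means $a^\top\Sigma a\operatorname{tr}\Omega$ and $x^\top\Omega x\operatorname{tr}\Sigma$, and variances $O(N)$. The quantities $a^\top Ex$, $\|PEx\|$, $\|P'E^\top a\|$ and $\|E^\top Pa\|$ are $O_P(1)$. For small $\gamma'$, therefore,
$$a^\top\bar Ex=o_P(1),\qquad\|\bar E^\top a\|^2+\|\bar Ex\|^2\ge\mu_N-\gamma-o_P(1).$$

For a constant $\tau\ge1$ let $U=\bar E+\tau ax^\top$. Then $\|U^\top a\|^2=\tau^2+\|\bar E^\top a\|^2+o_P(1)$. The component of $UU^\top a$ along $a$ is $\|U^\top a\|^2$. Its orthogonal component has norm at least $\tau\|\bar Ex\|-C-o_P(1)$, where $C$ does not depend on $\tau$. Hence
$$\|U\|^2\ge\frac{\|UU^\top a\|^2}{\|U^\top a\|^2}\ge\tau^2+\mu_N-\gamma-\frac C\tau-o_P(1). \tag{B.10}$$
Choose $\tau$ with $C/\tau\le\gamma$, and then $\epsilon>0$ with $\tau^2\epsilon^2\le\gamma$.

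Let $J$ be the rectangular identity matrix, scaled so that $\|J\|_F=1$, and take
$$X=N(ax^\top+\epsilon J).$$
This regressor satisfies (X) with $L=0$, and it satisfies (I) by Weyl's inequality. At $\theta_1=-\tau N^{-1/2}$, (B.5) gives
$$Q_{R_0}(\theta_1)-Q_{R_0}(0)\le N\tau^2(1+\epsilon^2)+o_P(N).$$
By (B.3), $\mathcal R(E-\theta_1X)$ differs from $\sqrt N\,U$ by $O(1)$ in operator norm. For $2\le r\le d$, Weyl's inequality and Proposition A.1(c) give $\sigma_r^2(U)\ge\lambda_N-o_P(1)$. Also $\Psi(0)\le dN\lambda_N+o_P(N)$. With (B.10) we obtain
$$Q_R(\theta_1)-Q_R(0)\le N(3\gamma+\lambda_N-\mu_N)+o_P(N)\le-2\gamma N+o_P(N).$$

On the other hand, let $\|\theta\|\le c'N^{-1/2}$ with $c'\le1$. Then (B.5), (B.7) and Proposition A.1 give $Q_R(\theta)-Q_R(0)\ge-Cc'N-o_P(N)$ uniformly. If $Cc'\le\gamma$, then w.h.p. this ball contains no global minimizer. ∎

## Appendix C. A bound for the norm of a random matrix

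We reveal the rows one at a time and follow a resolvent along the way.

### C.1 One step

Let $y=\sqrt s\,w+a$, where $w$ is as in (E), $s\in[c,C]$, and $\|a\|^2\le\rho s$ for a constant $\rho\ge0$. Put $H=\mathbb E\,yy^\top=sI+aa^\top$. For a deterministic $K_1\succ0$, define
$$n_j=\operatorname{tr}K_1^j,\qquad u_j=\operatorname{tr}HK_1^j,\qquad v_j=y^\top K_1^jy .$$
Condition (E), applied also to matrices of rank one, gives
$$sn_j\le u_j\le(1+\rho)sn_j,\qquad\mathbb Ev_j=u_j,\qquad\|v_j-u_j\|_{L^q}\le C\sqrt{n_{2j}}. \tag{C.1}$$
Assume $u_1\le1-c$, so that $n_1\le C$. Since $j\mapsto n_j$ is log-convex,
$$n_2^2\le Cn_3,\qquad n_2n_j^2\le Cn_{2j}. \tag{C.2}$$

Put $b=(1-v_1)^{-1}$, $\bar b=(1-u_1)^{-1}$ and $\zeta_j=bv_j-\bar bu_j$. If $v_1<1$, then
$$K_2=(K_1^{-1}-yy^\top)^{-1}=K_1+bK_1yy^\top K_1$$
is positive definite, and
$$\begin{aligned}\operatorname{tr}K_2&=n_1+bv_2,\\ \operatorname{tr}K_2^2&=n_2+2bv_3+b^2v_2^2,\\ \operatorname{tr}K_2^3&=n_3+3bv_4+3b^2v_2v_3+b^3v_2^3.\end{aligned} \tag{C.3}$$
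For an event $\mathcal G$, write $\mathbb E_{\mathcal G}[\,\cdot\,]=\mathbb E[\,\cdot\,\mathbb 1_{\mathcal G}]$.

**Lemma C.1.** *If $|v_1-u_1|\le(1-u_1)/2$ on $\mathcal G$, then for $j=2,3,4$,*
$$\mathbb E_{\mathcal G}\zeta_j^2\le Cn_{2j},\qquad|\mathbb E_{\mathcal G}\zeta_j|\le C\sqrt{n_{2j}\big(n_2+\mathbb P(\mathcal G^c)\big)} .$$

*Proof.* On $\mathcal G$ we have $|\zeta_j|\le C|v_j-u_j|+Cu_j|v_1-u_1|$. With (C.1) and (C.2) this gives the first bound. Also, on $\mathcal G$,
$$\zeta_j=\bar b(v_j-u_j)+\bar b^2u_j(v_1-u_1)+O\big(|v_1-u_1||v_j-u_j|+u_j(v_1-u_1)^2\big).$$
The remainder has expectation at most $C\sqrt{n_2n_{2j}}$. The linear part is centered with variance at most $Cn_{2j}$. So its integral over $\mathcal G$ is at most $C\sqrt{n_{2j}\mathbb P(\mathcal G^c)}$ in absolute value. ∎

### C.2 The barrier

**Lemma C.2.** *Let $y_i=\sqrt{s_i}\,w_i+a_i$ with deterministic $a_i$ satisfying $\|a_i\|^2\le\rho s_i$. Let $g>0$ satisfy $\|\Sigma\|g\le1-c$, and put $\alpha_i=(1-s_ig)^{-1}$ and $H_i=s_iI+a_ia_i^\top$. Let $B_0\succeq cI$ be deterministic with $N^{-1}\operatorname{tr}B_0^{-1}\le g-\kappa$ for some $\kappa>0$. Define*
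$$B_k=B_{k-1}+N^{-1}(\alpha_kH_k-y_ky_k^\top).$$
*Fix $\nu>3(1+\rho)$. Then, with probability at least $1-C(N^{-2}\kappa^{-\nu})^{(q-2)/4}$,*
$$B_k\succ0\quad\text{and}\quad N^{-1}\operatorname{tr}B_k^{-1}<g\qquad\text{for all }k\le N .$$

*Proof.* Let $C_0=(1+\rho)\max_i\alpha_is_i$. For $K\succ0$ with $\operatorname{tr}K<g$, define
$$m(K)=g-\operatorname{tr}K,\qquad V(K)=\operatorname{tr}K^3+C_0(\operatorname{tr}K^2)^2,\qquad U(K)=\frac{V(K)}{m(K)^\nu}.$$
We show that the potential $U$ decreases in mean as long as it is small.

Condition on the past before step $k$ and drop the index $k$. Put $K=(NB_{k-1})^{-1}$, $m=m(K)$ and $V=V(K)$. Assume $K\succ0$ and
$$\|K\|\le\eta^4m \tag{C.4}$$
for a small $\eta>0$. Until $\eta$ is fixed in Step 4, the constants do not depend on it.

*Step 1: preliminaries.* Use the notation of Section C.1 with $K_1=(K^{-1}+\alpha H)^{-1}$, so that $K_2=(NB_k)^{-1}$. By (C.4),
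$$K_1\preceq K\preceq CK_1,\qquad n_{j+1}\le\eta^4m\,n_j. \tag{C.5}$$
Further, $K-K_1=\alpha K_1HK_1+\alpha^2K_1HKHK_1\succeq\alpha K_1HK_1$. Convexity of $K\mapsto\operatorname{tr}K^j$ gives
$$\operatorname{tr}K^j\ge n_j+j\alpha u_{j+1}. \tag{C.6}$$
Since $u_1\le s(g-m)+\rho s\eta^4m$, we have $u_1\le1-c$ and
$$\alpha-\bar b=\alpha\bar b\,(sg-u_1)\ge(1-\rho\eta^4)\,\alpha\bar b\,sm>0. \tag{C.7}$$

Put $\ell=\alpha\bar b\,su_2$, so that $\ell\asymp n_2$. Define
$$\mathcal G=\{|v_1-u_1|\le\eta,\ |v_2-u_2|\le\eta m\}.$$
By (C.1) and (C.5),
$$\mathbb P(\mathcal G^c)\le C\eta^{-2}n_2\le C\eta^2,\qquad\mathbb P(\mathcal G^c)\le C\eta^{-q}n_2^{q/2}. \tag{C.8}$$
Lemma C.1 therefore gives $|\mathbb E_{\mathcal G}\zeta_j|\le C\eta^{-1}\sqrt{n_2n_{2j}}$.

*Step 2: the denominator.* By (C.3), (C.6) and (C.7), on $\mathcal G$,
$$m(K_2)\ge m+\alpha u_2-bv_2\ge m\big\{1+(1-\rho\eta^4)\ell-\zeta_2/m\big\}.$$
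Let $F$ be the expression in braces raised to the power $-\nu$. On $\mathcal G$ we have $|\zeta_2|\le C\eta m$, so $m(K_2)>0$ and $|F-1|\le C\eta$. Since $n_4\le\eta^8m^2n_2$,
$$|\mathbb E_{\mathcal G}\zeta_2|/m\le C\eta^3n_2,\qquad \mathbb E_{\mathcal G}\zeta_2^2/m^2\le C\eta^8n_2 .$$
A second order Taylor expansion yields
$$\mathbb E_{\mathcal G}F\le1-\nu\ell+C\eta n_2,\qquad\mathbb E_{\mathcal G}(F-1)^2\le Cn_2. \tag{C.9}$$

*Step 3: the numerator.* By (C.3), (C.6) and (C.7), on $\mathcal G$,
$$\begin{aligned}\operatorname{tr}K_2^3&\le\operatorname{tr}K^3-cmn_4+3\zeta_4+3b^2v_2v_3+b^3v_2^3,\\ \operatorname{tr}K_2^2&\le\operatorname{tr}K^2+2\zeta_3+b^2v_2^2 .\end{aligned}$$
Hence
$$V(K_2)\le V-cmn_4+3\zeta_4+4C_0\zeta_3\operatorname{tr}K^2+\Upsilon, \tag{C.10}$$
where
$$\Upsilon=3b^2v_2v_3+b^3v_2^3+2C_0b^2v_2^2\operatorname{tr}K^2+C_0(2\zeta_3+b^2v_2^2)^2\ge0 .$$
Put $\Delta=n_2n_3+mn_4$. We bound each error term by $C\eta\Delta$.

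By Lemma C.1 and (C.9), $|\mathbb E_{\mathcal G}F\zeta_j|\le C\eta^{-1}\sqrt{n_2n_{2j}}$. Since $n_8\le n_3n_5\le\eta^4mn_3n_4$, we have $\sqrt{n_2n_8}\le\eta^2\Delta$. Since $n_6\le n_3^2$ and $n_2\le C\eta^4$, we have $n_2\sqrt{n_2n_6}\le C\eta^2\Delta$. Thus
$$\big|\mathbb E_{\mathcal G}F\,(3\zeta_4+4C_0\zeta_3\operatorname{tr}K^2)\big|\le C\eta\Delta. \tag{C.11}$$

For $\Upsilon$, use (C.1), (C.2), (C.5) and the bounds $|v_2-u_2|\le\eta m$ and $v_2\le C\eta m$ on $\mathcal G$. They give
$$\begin{aligned}\mathbb Ev_2v_3&\le u_2u_3+C\sqrt{n_4n_6}\le u_2u_3+C\eta\Delta,\\ \mathbb Ev_2^2\cdot\operatorname{tr}K^2&\le u_2^2\operatorname{tr}K^2+Cn_2n_4\le u_2^2\operatorname{tr}K^2+C\eta\Delta,\\ \mathbb E_{\mathcal G}v_2^3&\le u_2^3+C\big(n_2^2\sqrt{n_4}+n_2n_4+\eta mn_4\big)\le u_2^3+C\eta\Delta,\\ \mathbb E_{\mathcal G}(\zeta_3^2+v_2^4)&\le Cn_6+C\eta\,\mathbb E_{\mathcal G}v_2^3\le C\eta\Delta .\end{aligned}$$
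In the third line we used $n_2^4n_4\le C(n_2n_3)(\eta^4mn_4)$. The three main terms are $O(n_2n_3)$, and $b\le(1+C\eta)\bar b$ on $\mathcal G$. Therefore
$$\begin{aligned}\mathbb E_{\mathcal G}F\Upsilon&\le3\bar b^2u_2u_3+\bar b^3u_2^3+2C_0\bar b^2u_2^2\operatorname{tr}K^2+C\eta\Delta\\&\le3(1+\rho)\,\ell V+C\eta\Delta .\end{aligned} \tag{C.12}$$
The last step uses $\bar b\le\alpha$, $u_j\le(1+\rho)s\operatorname{tr}K^j$ and the choice of $C_0$.

*Step 4: conclusion.* Combining (C.9)–(C.12) and using $n_3\le V$,
$$m^\nu\,\mathbb E_{\mathcal G}U(K_2)\le V\big\{1-(\nu-3(1+\rho))\ell+C\eta n_2\big\}-(c-C\eta)mn_4 .$$
Fix $\eta$ small enough. Then $\mathbb E_{\mathcal G}U(K_2)\le(1-cn_2)U(K)$.

Put $\gamma=(q-2)/4\in(0,1/2]$. Jensen's inequality, (C.8) and the bound $n_2^2\le CU(K)$ give
$$\mathbb E_{\mathcal G}U(K_2)^\gamma\le U(K)^\gamma-cn_2U(K)^\gamma\le U(K)^\gamma-c\,\mathbb P(\mathcal G^c). \tag{C.13}$$
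Since $\|K\|^3\le V\le CU(K)m^3$, assumption (C.4) holds whenever $U(K)\le c_2$ for a suitable constant $c_2$.

Stop the process $U((NB_k)^{-1})^\gamma$ when it first exceeds $c_2^\gamma$, and set it to zero from the first step at which $\mathcal G$ fails. By (C.13) this is a nonnegative supermartingale. Its initial value is at most $C(N^{-2}\kappa^{-\nu})^\gamma$. The maximal inequality bounds the probability of exceeding $c_2^\gamma$ by a constant times this value. Summing (C.13) over the steps gives the same bound for the probability that $\mathcal G$ fails first. ∎

### C.3 Proof of Proposition A.1(a) and (b)

Put $W=(I-L)\Omega^{1/2}$, with $L=0$ in part (b). Let $A_i$ be the rows of $A$. The rows of $E(I-L)^\top+A$ are $Wy_i$, where $y_i=\sqrt{s_i}\,w_i+W^{-1}A_i$. So we may take $\rho=C\varrho^2$.

For $g\le g_*$ and $\kappa\in(0,1]$, set $z=z(g)+\kappa$, $h=h(g)$ and
$$\Xi=\frac1N\sum_i\alpha_iA_iA_i^\top,\qquad\Lambda=zI-hWW^\top-\Xi,\qquad B_0=W^{-1}\Lambda W^{-\top}.$$
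The process in Lemma C.2 then ends at
$$B_N=W^{-1}\Big(zI-\frac1N\sum_iWy_iy_i^\top W^\top\Big)W^{-\top}.$$
Thus $B_N\succ0$ implies $\|E(I-L)^\top+A\|^2<Nz$.

Suppose that $z\le C$ and $\Lambda\succeq cI$. We claim that
$$N^{-1}\operatorname{tr}B_0^{-1}=\Theta(z,h)+O(N^{-1})\le g-c\kappa+O(N^{-1}). \tag{C.14}$$
We have $\operatorname{tr}B_0^{-1}=\operatorname{tr}WW^\top\Lambda^{-1}$. Removing $\Xi$ from $\Lambda$ changes this trace by at most $C\operatorname{tr}\Xi\le C$. If $L\ne0$, the map $\Omega'\mapsto\operatorname{tr}\Omega'(zI-h\Omega')^{-1}$ has the diagonal gradient $z(zI-h\Omega)^{-2}$ at $\Omega$. The linear part $-L\Omega-\Omega L^\top$ of $WW^\top-\Omega$ has zero diagonal. So replacing $WW^\top$ by $\Omega$ changes the trace by at most $CT\|L\|^2\le C$. Finally, $-\partial_z\Theta\ge c$. This proves (C.14).

(a) Take $g=g_*$, $\kappa=N^{-0.65}$ and $\nu=3.05$. For small $\varrho_0$ we have $3(1+\rho)<\nu$, and Lemma A.2(i) gives $\Lambda\succeq cI$. Since $N^{-2}\kappa^{-\nu}=N^{-0.0175}$, the claim follows from (C.14) and Lemma C.2.

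(b) Subtracting from $A$ its best approximation of rank $r-1$ projects the rows, so it does not increase their norms. By Weyl's inequality it therefore suffices to treat $r=1$.

If $\|A\|^2/N\le\beta(g_*)$, take $g=g_*$. Otherwise choose $g<g_*$ with $\beta(g)=\|A\|^2/N$, which is possible because $\beta(g)\to\infty$ as $g\to0$. In both cases Lemma A.2(iii) gives
$$z(g)\le\max(\lambda_N,\mu_N)+\|A\|^2/N\le C .$$
Also $\|\Xi\|\le\beta(g)/(1-\|\Sigma\|g)=z(g)-h\|\Omega\|$, so $\Lambda\succeq\kappa I$. Apply (C.14) and Lemma C.2 with an arbitrarily small fixed $\kappa$ and any fixed $\nu>3(1+\rho)$. ∎

### C.4 Proof of Proposition A.1(c)

Take the process $B_k$ from the proof of (a) with $A=0$ and $L=0$, so that $z=\lambda_N+N^{-0.65}$. Put $G_k(t)=N^{-1}\operatorname{tr}(B_k+tI)^{-1}$. By Lemma C.2, w.h.p.
$$B_k\succ0,\qquad G_k(0)<g_* \tag{C.15}$$
for all $k$. We show that $G_N(t)$ behaves like $g_*-\sqrt t$ at small scales. This forces $B_N$ to have many small eigenvalues.

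*Step 1: the characteristic.* Let $\delta$ be a fixed multiple of $N^{-0.32}$, and put $g=g_*-\delta$. We have $G_0(t)=\Theta(z,h(g_*)-t)$. Near $(\lambda_N,h(g_*))$, both $-\partial_z\Theta$ and $\partial_h\Theta$ are of order one. By Lemma A.2(ii) and $N^{-0.65}=o(\delta^2)$, there is $t_*\asymp\delta^2$ with $\Theta(z,h(g)-t_*)=g$. For large $N$, the constants in $t_*\asymp\delta^2$ do not depend on the chosen multiple.

Put $f_i(x)=s_i/(1-s_ix)$, and define recursively
$$\bar t_k=t_*+\frac1N\sum_{i>k}\{f_i(g_*)-f_i(g)\},\qquad t_k=\bar t_k+\frac1N\sum_{i\le k}\{f_i(x_{i-1})-f_i(g)\},\qquad x_k=G_k(t_k).$$
Then $x_0=g$ and $\bar t_k\asymp\delta(\delta+1-k/N)$. Moreover,
$$B_k+t_kI=B_{k-1}+t_{k-1}I+N^{-1}\{f_k(x_{k-1})I-y_ky_k^\top\}.$$
Call $k$ *regular* if (C.15) holds at $k$, $|x_k-g|\le\delta/2$, and $|t_k-\bar t_k|\le t_*/2$. We claim that w.h.p. all indices are regular.

*Step 2: one increment.* Put $\vartheta_k=1/(N\bar t_k)$. Suppose that $k-1$ is regular, condition on the past, and write $\vartheta=\vartheta_{k-1}$ and $f=f_k(x_{k-1})$. Let $K=\{N(B_{k-1}+t_{k-1}I)\}^{-1}$. Then $\operatorname{tr}K=x_{k-1}$ and $\|K\|\le2\vartheta$. By convexity of $G_{k-1}$,
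$$\operatorname{tr}K^2=-\frac{G'_{k-1}(t_{k-1})}N\le\frac{G_{k-1}(0)-x_{k-1}}{Nt_{k-1}}\le C\delta\vartheta .$$

Use Section C.1 with $K_1=(K^{-1}+fI)^{-1}$ and $\mathcal G_k=\{|v_1-u_1|\le(1-u_1)/2\}$. We have
$$\operatorname{tr}K-n_1=f\operatorname{tr}KK_1=fn_2+O(\vartheta n_2),\qquad\bar bu_2=f_k(n_1)\,n_2=fn_2+O(\vartheta n_2).$$
Hence $x_k-x_{k-1}=\zeta_2+O(\vartheta n_2)$ on $\mathcal G_k$. Since $n_2\le C\delta\vartheta$ and $n_4\le4\vartheta^2n_2$, Lemma C.1 and (C.1) give
$$|\mathbb E_{\mathcal G_k}(x_k-x_{k-1})|\le C\delta\vartheta^2,\quad\mathbb E_{\mathcal G_k}(x_k-x_{k-1})^2\le C\delta\vartheta^3,\quad\mathbb P(\mathcal G_k^c)\le C(\delta\vartheta)^{q/2}.$$

*Step 3: summation.* From $\vartheta_k\asymp\{N\delta(\delta+1-k/N)\}^{-1}$ we obtain
$$\sum_{j<k}\delta\vartheta_j^2\le C\vartheta_k,\qquad\sum_{j<k}\delta\vartheta_j^3\le C\vartheta_k^2,\qquad\sum_{j<N}(\delta\vartheta_j)^{q/2}\le C(N\delta)^{1-q/2}\to0 .$$
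Let $S_k$ be the sum of the increments $x_j-x_{j-1}$ over those $j\le k$ for which $0,\dots,j-1$ are regular and $\mathcal G_1,\dots,\mathcal G_j$ occur. Split $S_k$ into its predictable and martingale parts. Doob's inequality gives $\mathbb E\max_{j\le k}|S_j|\le C\vartheta_k$. Since $N\delta^3\asymp N^{0.04}$,
$$\max_k|S_k|=O_P\Big(\frac1{N\delta^2}\Big)=o_P(\delta),\qquad\frac1N\sum_k|S_k|=O_P\Big(\frac{\log N}{N\delta}\Big)=o_P(\delta^2).$$
W.h.p. (C.15) holds throughout, and no $\mathcal G_k$ fails while all preceding indices are regular. Induction on $k$ now shows that w.h.p. $x_k-g=S_k$ and every index is regular.

In particular, w.h.p. there is a point $t\asymp\delta^2$ with
$$\delta/2\le g_*-G_N(t)\le3\delta/2 .$$

*Step 4: counting eigenvalues.* Apply Step 3 with $\delta_j=M^jN^{-0.32}$ for $j=0,1,2$ and a large constant $M$. This gives points $\tau_0<\tau_1<\tau_2$ with $\tau_j\asymp\delta_j^2$. Let $d_l>0$ be the eigenvalues of $B_N$, and consider the slopes
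$$I_j=\frac{G_N(\tau_j)-G_N(\tau_{j+1})}{\tau_{j+1}-\tau_j}=\frac1N\sum_l\frac1{(d_l+\tau_j)(d_l+\tau_{j+1})},\qquad j=0,1 .$$
They satisfy $I_0\ge c/\delta_1$ and $I_1\le C/\delta_2$, with constants that do not depend on $M$. So $I_1\le I_0/4$ for large $M$.

The eigenvalues $d_l\ge\tau_2$ contribute at most $2I_1\le I_0/2$ to $I_0$. Each of the others contributes at most $1/(N\tau_0\tau_1)$. Hence at least $N\tau_0\tau_1I_0/2\ge cN^{0.04}$ eigenvalues of $B_N$ lie below $\tau_2\le CN^{-0.64}$.

Finally, $B_N=\Omega^{-1/2}(zI-E^\top E/N)\Omega^{-1/2}$. By the min–max principle, at least $cN^{0.04}$ eigenvalues of $E^\top E/N$ exceed $z-\|\Omega\|\tau_2\ge\lambda_N-CN^{-0.64}$. ∎
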